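\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Coarse geometry of sofic approximations by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alekseev and Finn-Sell showed that a finitely generated group is amenable,
a-T-menable or has property (T) as soon as one of its sofic approximations has,
respectively, property A, an asymptotic coarse embedding into Hilbert space or
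boundary geometric property (T). We give a short, self-contained proof of this
theorem. Each implication is obtained from one explicit formula, checked by
averaging over the vertices of the approximating graphs. No groupoids,
compactifications, crossed products or hyperfiniteness are involved, and the
constants in the hypotheses pass to the group unchanged.
\end{abstract}

\maketitle

\section{Introduction}

When an infinite group is approximated by finite graphs, one would like to read
off its analytic properties from the geometry of these graphs. The classical
setting is that of a finitely generated residually finite group $\Gamma$ and its
\emph{box space}, which is assembled from the Cayley graphs of a separating chain
of finite quotients. Here there is a well-established dictionary:
\begin{itemize}
\item amenability of $\Gamma$ corresponds to property A of the box space
\cite[Chapter 11]{Roe};
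\item a-T-menability corresponds to fibred, or asymptotic, coarse embeddability
into Hilbert space \cite{CWW,Wil};
\item property (T) corresponds to geometric property (T) \cite{WY}.
\end{itemize}

The \emph{sofic approximations} of Gromov \cite{Gro} and Weiss \cite{Wei} are more
flexible: the graphs have to resemble the Cayley graph only around most of their
vertices, and the group need not act on them. The main theorem of Alekseev and
Finn-Sell \cite[Theorem 1.1]{AFS} says that one direction of the dictionary
survives. Our purpose is to give an elementary proof of it.

\begin{Thm}\label{thm:main}
Let $X$ be the space of graphs of a sofic approximation of a finitely generated
group $\Gamma$.
\begin{enumerate}
\item Property A of $X$ implies amenability of $\Gamma$
(Theorem \ref{thm:amenable}).
\item Asymptotic coarse embeddability of $X$ into Hilbert space implies
a-T-menability of $\Gamma$ (Theorem \ref{thm:haagerup}).
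\item Boundary geometric property (T) of $X$ implies property (T) of $\Gamma$
(Theorem \ref{thm:T}).
\end{enumerate}
\end{Thm}

The proof in \cite{AFS} passes to the coarse groupoid of Skandalis, Tu and Yu
\cite{STY} and identifies its reduction to a closed subset $Z$ of the
Stone--\v{C}ech boundary with a transformation groupoid $Z\rtimes\Gamma$. Each
part then needs two further results: one to carry the hypothesis from $X$ to the
groupoid, and one to descend from $Z\rtimes\Gamma$ to $\Gamma$. Kaiser \cite{Kai}
found a combinatorial route to (i), by proving that property A implies
hyperfiniteness and that a hyperfinite sofic approximation forces amenability.
Alekseev and Biz \cite{AB} and Alekseev and Drigalla \cite{AD} developed the
groupoid approach further and obtained converses up to negligible subsets.

We stay on the graphs throughout. Write $\E$ for the limiting average over a
vertex $x$, and $gx$ for the vertex reached from $x$ along a word representing
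$g\in\Gamma$. The three parts are proved by the three formulas
\[
p(g)=\E\,\eta_x(gx),\qquad
\psi(g)=\E\,K(gx,x),\qquad
(\Pi(T)\xi)(x)=\sum_g T(x,gx)\,\pi(g^{-1})\,\xi(gx).
\]
The first turns the measures $\eta_x$ of property A into an almost invariant
probability measure on $\Gamma$. The second turns the kernel $K$ of an asymptotic
embedding into a proper conditionally negative definite function. The third turns
a unitary representation $\pi$ of $\Gamma$ into a boundary representation $\Pi$,
in which the graph Laplacian contains the group Laplacian as a direct summand.
Beyond the definitions, the verifications use only Lemma \ref{lem:action} and the
spectral theorem.

The ingredients have clear precedents. The average $\E$ is the state that defines
the boundary measure in \cite{AFS}. Lemma \ref{lem:action} is a form of the
familiar local description of soficity \cite[Theorem 5.1]{Pes}, and it takes the
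place of the groupoid isomorphism of \cite{AFS}. Averaging over finite quotients
is the usual way to prove (i) and (ii) for box spaces; see \cite[Chapter 11]{Roe}
and \cite{CWW,Arn}. The representation $\Pi$ is a concrete version of tensoring
$\pi$ with a Koopman representation, the device behind the embedding of maximal
$C^*$-algebras used in \cite[Section 7]{WY} and \cite{AFS}. For sequences of Cayley
graphs, a different argument using sums of squares is given in \cite{MOSS}. Our
contribution is to show that these constructions can be carried out directly on a
sofic approximation, which makes the intermediate objects unnecessary.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:action} contains the
one lemma common to all three parts. Theorem \ref{thm:main} is proved in Section
\ref{sec:main}. In Section \ref{sec:remarks} we note some refinements that the
proofs give.

\section{Preliminaries}\label{sec:prelim}

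Throughout, $\Gamma$ is a group with a finite generating set $S$. We write $|g|$
for the word length with respect to $S\cup S^{-1}$, and
$B_r=\{g\in\Gamma : |g|\leqslant r\}$. Radii are non-negative integers.

\subsection{Sofic approximations}

\begin{Def}
A \emph{sofic approximation} of $\Gamma$ is a sequence of non-empty finite sets
$X_i$ and maps $\sigma_i\colon\Gamma\to\Sym(X_i)$ such that, as $i\to\infty$:
\begin{enumerate}
\item for all $g,h\in\Gamma$, the proportion of $x\in X_i$ with
$\sigma_i(g)\sigma_i(h)x=\sigma_i(gh)x$ tends to $1$;
\item for all $g\neq e$, the proportion of $x\in X_i$ with $\sigma_i(g)x\neq x$
tends to $1$.
\end{enumerate}
\end{Def}

Two distinct points of $X_i$ are adjacent if some $\sigma_i(s)$, $s\in S$, sends
one to the other. As in \cite{AFS}, we take these graphs to be connected; nothing
below changes if they are disconnected and infinite distances are allowed. The
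\emph{space of graphs} is $X=\bigsqcup_i X_i$, with a metric $d$ that extends the
graph metrics and satisfies $d(X_i,X_j)\to\infty$ as $i+j\to\infty$, $i\neq j$.
Thus, for fixed $r$ and all but finitely many $x$, the closed ball $B(x,r)$ is the
ball in the graph containing $x$.

\subsection{Averages}

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. For a bounded function
$f\colon X\to\C$ put
\[
\E\,f(x)=\lim_{i\to\omega}\frac{1}{|X_i|}\sum_{x\in X_i}f(x).
\]
The variable being averaged is always called $x$. This functional is linear,
positive and unital. A set is \emph{null} if its indicator function has average
$0$, and a statement holds \emph{almost everywhere} (a.e.) if it holds outside a
null set. Finite sets and finite unions of null sets are null, and bounded
functions that agree a.e.\ have the same average. Countable unions of null sets
need not be null, and we shall only ever take finite ones.

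\section{An action almost everywhere}\label{sec:action}

The following lemma is all that we need from soficity.

\begin{Lemma}\label{lem:action}
There are maps $x\mapsto gx$ of $X$, one for each $g\in\Gamma$, which preserve
every $X_i$, satisfy $d(x,gx)\leqslant|g|$ for all $x$, and have the following
properties for any fixed $g,h\in\Gamma$ and $r\geqslant0$:
\begin{enumerate}
\item[(a)] $\E\,f(gx)=\E\,f(x)$ for every bounded function $f$;
\item[(b)] $g(hx)=(gh)x$ a.e.;
\item[(c)] for a.e.\ $x$, the map $k\mapsto kx$ is a bijection from $B_r$ onto
$B(x,r)$;
\item[(d)] $d(gx,hx)=|gh^{-1}|$ a.e.
\end{enumerate}
\end{Lemma}

\begin{proof}
The group $\prod_i\Sym(X_i)$ acts on $X$ preserving $\E$, so its elements that fix
almost every point form a normal subgroup. By soficity, $\sigma=(\sigma_i)_i$ is a
homomorphism modulo this subgroup, and $\sigma(g)$ moves almost every point when
$g\neq e$. For a word $w=s_1^{\pm1}\cdots s_n^{\pm1}$ in $S$, put
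$\sigma_w=\sigma(s_1)^{\pm1}\cdots\sigma(s_n)^{\pm1}$. Then $\sigma_w=\sigma(g)$
a.e.\ whenever $w$ represents $g$.

For each $g$ choose a shortest such word $w$ and set $gx=\sigma_wx$. This gives
$d(x,gx)\leqslant|g|$, (a) and (b), and also $gx\neq hx$ a.e.\ for $g\neq h$.
Hence the map in (c) is injective for a.e.\ $x$. Outside a finite set of $x$, the
ball $B(x,r)$ consists of the points $\sigma_wx$ with $w$ of length at most $r$.
There are finitely many such words, and each $\sigma_w$ agrees a.e.\ with
$x\mapsto kx$ for some $k\in B_r$. This proves (c).

If $k\neq e$, then (c) for the radii $|k|$ and $|k|-1$ shows that $d(kx,x)=|k|$
a.e.; for $k=e$ this is trivial. To get (d), take $k=gh^{-1}$ and substitute $hx$
for $x$, using (a) and (b).
\end{proof}

\begin{Rem}
A sofic approximation may also be given as a sequence of $S$-labelled graphs of
bounded degree converging to the Cayley graph in the sense of Benjamini and
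Schramm. In that case let $gx$ be the endpoint of the path from $x$ labelled by
the chosen word if there is exactly one such path, and let $gx=x$ otherwise.
Convergence gives (b)--(d) at once. In particular $x\mapsto gx$ is injective
outside a null set, and this gives (a). So everything below covers this definition
too.
\end{Rem}

\section{From the graphs to the group}\label{sec:main}

We now prove the three parts of Theorem \ref{thm:main}, recalling the relevant
definitions as we go. The labels (a)--(d) refer to Lemma \ref{lem:action}.

\subsection{Amenability}

We use Reiter's condition: $\Gamma$ is amenable if and only if for every $\eps>0$
there is a probability measure $p$ on $\Gamma$ with
$\sum_g|p(gs^{-1})-p(g)|\leqslant\eps$ for all $s\in S$ \cite[Appendix G]{BHV}.

\begin{Def}
The space $X$ has \emph{property A} if for all $R,\eps>0$ there are a radius $r$
and probability measures $\eta_x$ on $B(x,r)$, $x\in X$, such that
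$\|\eta_x-\eta_y\|_1\leqslant\eps$ whenever $d(x,y)\leqslant R$.
\end{Def}

\begin{Thm}\label{thm:amenable}
Property A of $X$ implies that $\Gamma$ is amenable.
\end{Thm}

\begin{proof}
Take $r$ and $\eta$ for $R=1$ and a given $\eps>0$, and put
\[
p(g)=\E\,\eta_x(gx).
\]
By (d), $p$ vanishes outside $B_r$, and by (c) its total mass is
$\E\,\eta_x(B(x,r))=1$. For $s\in S$, substituting $sx$ for $x$ gives
$p(gs^{-1})=\E\,\eta_{sx}(gx)$, by (a) and (b). The points $gx$, $g\in B_{r+1}$,
are distinct for a.e.\ $x$, so
\[
\sum_{g\in\Gamma}|p(gs^{-1})-p(g)|
\leqslant\E\sum_{g\in B_{r+1}}|\eta_{sx}(gx)-\eta_x(gx)|
\leqslant\E\,\|\eta_{sx}-\eta_x\|_1\leqslant\eps.\qedhere
\]
\end{proof}

\subsection{a-T-menability}

A real kernel $K$ on a set is \emph{conditionally negative definite} if it is
symmetric, vanishes on the diagonal, and satisfies
$\sum_{j,k}\lambda_j\lambda_kK(y_j,y_k)\leqslant0$ for all points $y_1,\dots,y_n$
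and all real $\lambda_1,\dots,\lambda_n$ with sum $0$. The group $\Gamma$ is
\emph{a-T-menable} if it carries a proper function $\psi$ for which the kernel
$\psi(gh^{-1})$ is conditionally negative definite.

\begin{Def}[\cite{Wil}]
An \emph{asymptotic coarse embedding} of $X$ into Hilbert space consists of a real
kernel $K$ on $\bigsqcup_iX_i\times X_i$, non-decreasing functions
$\rho_\pm\colon[0,\infty)\to\mathbb R$ tending to infinity, and numbers
$R_i\to\infty$, such that for every $i$:
\begin{enumerate}
\item $\rho_-(d(x,y))\leqslant K(x,y)\leqslant\rho_+(d(x,y))$ for all
$x,y\in X_i$;
\item $K$ is conditionally negative definite on each subset of $X_i$ of diameter
at most $R_i$.
\end{enumerate}
\end{Def}

\begin{Thm}\label{thm:haagerup}
Asymptotic coarse embeddability of $X$ into Hilbert space implies that $\Gamma$ is
a-T-menable.
\end{Thm}

\begin{proof}
Since $d(gx,x)\leqslant|g|$, the function $x\mapsto K(gx,x)$ is bounded. Put
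\[
\psi(g)=\E\,K(gx,x).
\]
By (d) we have $\rho_-(|g|)\leqslant\psi(g)\leqslant\rho_+(|g|)$, so $\psi$ is
proper. Substituting $hx$ for $x$ gives
\[
\psi(gh^{-1})=\E\,K(gx,hx).
\]
For fixed $r$, the set $\{gx : g\in B_r\}$ has diameter at most $2r$, which is at
most $R_i$ for all large $i$. So for all but finitely many $x$, the kernel
$(g,h)\mapsto K(gx,hx)$ is conditionally negative definite on $B_r$. Its average
$\psi(gh^{-1})$ therefore has the same property, and $r$ is arbitrary.
\end{proof}

\subsection{Property (T)}

The group $\Gamma$ has \emph{property (T)} if each of its unitary representations
with almost invariant unit vectors has a non-zero invariant vector. The
\emph{group Laplacian} is $\Delta_\Gamma=\sum_{|s|=1}(1-s)\in\C\Gamma$.

A matrix $T\colon X\times X\to\C$ has \emph{propagation at most $r$} if $T(x,y)=0$
whenever $d(x,y)>r$. The matrices with uniformly bounded entries and finite
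propagation form a $*$-algebra $\C[X]$. It contains the \emph{graph Laplacian}
$\Delta$, whose entry at $(x,y)$ is the degree of $x$ if $x=y$, is $-1$ if $x$ and
$y$ are adjacent, and is $0$ otherwise. A \emph{boundary representation} is a
unital $*$-homomorphism from $\C[X]$ to the bounded operators on a Hilbert space
that annihilates all matrices with finitely many non-zero entries.

\begin{Def}[\cite{WY}]
The space $X$ has \emph{boundary geometric property (T)} if there is $c>0$ such
that $\Spec\Pi(\Delta)\subseteq\{0\}\cup[c,\infty)$ for every boundary
representation $\Pi$.
\end{Def}

This is the same as a spectral gap for $\Delta$ in the completion of $\C[X]$ over
all boundary representations, which is the wording of \cite{AFS,AD}. Replacing the
edge set by any other entourage that generates the coarse structure up to finite
sets defines the same property \cite[Proposition 5.8 and Remark 3.6]{WY}.

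\begin{Prop}\label{prop:induce}
For every unitary representation $\pi$ of $\Gamma$ on $H$ there is a boundary
representation $\Pi$ on a Hilbert space $\mathcal H\supseteq H$ such that
$\Pi(\Delta)v=\pi(\Delta_\Gamma)v$ for all $v\in H$.
\end{Prop}

\begin{proof}
Let $\mathcal H$ be the separated completion of the space of bounded functions
$\xi\colon X\to H$ with respect to
$\langle\xi,\zeta\rangle=\E\,\langle\xi(x),\zeta(x)\rangle$. Functions that agree
a.e.\ define the same vector, and the constant functions form an isometric copy of
$H$. For $T\in\C[X]$ of propagation at most $r$, put
\begin{equation}\label{eq:Pi}
(\Pi(T)\xi)(x)=\sum_{g\in B_r}T(x,gx)\,\pi(g^{-1})\,\xi(gx).
\end{equation}
By (a), each summand defines an operator on $\mathcal H$ of norm at most
$\sup_{x,y}|T(x,y)|$. By (d), increasing $r$ only adds terms that vanish a.e. Thus
$\Pi$ is well defined, linear and unital. If $T$ has finitely many non-zero
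entries, then \eqref{eq:Pi} is finitely supported, so $\Pi(T)=0$.

To compute the adjoint, substitute $g^{-1}x$ for $x$ in the term indexed by $g$:
\[
\langle\Pi(T)\xi,\zeta\rangle
=\sum_{g\in B_r}\E\,T(g^{-1}x,x)\,\langle\xi(x),\pi(g)\zeta(g^{-1}x)\rangle
=\langle\xi,\Pi(T^*)\zeta\rangle.
\]

Now let $T'$ also have propagation at most $r$. Applying \eqref{eq:Pi} twice and
using (b), we get
\[
(\Pi(T)\Pi(T')\xi)(x)
=\sum_{g\in B_r}\ \sum_{k\in B_rg}T(x,gx)\,T'(gx,kx)\,\pi(k^{-1})\,\xi(kx)
\qquad\text{a.e.}
\]
We may let $k$ run over all of $B_{2r}$, since (d) gives $T'(gx,kx)=0$ a.e.\ when
$k\notin B_rg$. By (c), we have $\sum_{g\in B_r}T(x,gx)T'(gx,kx)=(TT')(x,kx)$
a.e. Hence $\Pi(T)\Pi(T')=\Pi(TT')$.

Finally, by (c) the neighbours of a.e.\ $x$ are the distinct points $sx$ with
$|s|=1$. So for a constant function $v$, formula \eqref{eq:Pi} is a.e.\ equal to
$\sum_{|s|=1}(v-\pi(s^{-1})v)=\pi(\Delta_\Gamma)v$.
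\end{proof}

\begin{Thm}\label{thm:T}
Boundary geometric property (T) of $X$ implies that $\Gamma$ has property (T).
\end{Thm}

\begin{proof}
Let $\pi$ be a unitary representation of $\Gamma$. By Proposition
\ref{prop:induce}, $\pi(\Delta_\Gamma)$ is the restriction of the self-adjoint
operator $\Pi(\Delta)$ to a closed invariant subspace, so
\[
\Spec\pi(\Delta_\Gamma)\subseteq\Spec\Pi(\Delta)\subseteq\{0\}\cup[c,\infty).
\]
We conclude in the standard way (cf.\ \cite{Val}), using the identity
\[
\langle\pi(\Delta_\Gamma)v,v\rangle=\frac12\sum_{|s|=1}\|\pi(s)v-v\|^2.
\]
If $\pi$ has almost invariant unit vectors, it shows that
$0\in\Spec\pi(\Delta_\Gamma)$. Being isolated in the spectrum, $0$ is then an
eigenvalue, and by the same identity a corresponding eigenvector is invariant.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

No constants are lost in the proofs. The measure $p$ has the same support radius
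and variation bound as $\eta$, the function $\psi$ has the same control functions
as $K$, and the spectral gap of $\Delta_\Gamma$ is at least that of $\Delta$.

The proofs also ignore null sets, so the hypotheses can be relaxed. Theorem
\ref{thm:amenable} uses the variation of $\eta$ only through the averages
$\E\,\|\eta_{sx}-\eta_x\|_1$. In Theorem \ref{thm:haagerup} it is enough to have
$K$ on the complement of a null set, with the metric induced from $X$, and to
extend it by zero. In Theorem \ref{thm:T} the gap is needed only for those
representations that annihilate every matrix whose non-zero rows are indexed by a
null set, since $\Pi$ is one of them. Conditions of this kind are the ones that
characterise the three properties of $\Gamma$; for the converse implications we
refer to \cite{AFS,Kai,AB,AD}.

\end{document}
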